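\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cl}[1]{\langle #1\rangle}

\title[Relations among invariants of points on the line]
{A short proof of the second main theorem\\ for $n$ points on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howard, Millson, Snowden and Vakil proved that quadratics generate the
relations among Kempe's invariants of weighted points on $\PP^1$, apart from
the Segre cubic, and that for unit weights and even $n\ne6$ one
$\mathfrak S_n$-orbit of binomials suffices. We give a short proof which
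treats all $n\ge8$ at once. It rests on showing that the syzygies of Kempe's
invariants come from a $4\times4$ determinant that compares two cross-ratios.
The theorem is obtained over $\Z[\frac16]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $w=(w_1,\dots,w_n)$ be a tuple of positive integers, with sum $|w|$. The
GIT quotient of $(\PP^1)^n$ by $\SL(2)$ for these weights is $\Proj R_w$, where
\[
R_w=\bigoplus_{d\ge0}R_w^{(d)},\qquad
R_w^{(d)}=H^0\big((\PP^1)^n,\mathcal O(dw_1,\dots,dw_n)\big)^{\SL(2)}.
\]
If $|w|$ is odd, the pieces of odd degree vanish and we replace $w$ by $2w$.
With this convention $R_w$ is generated in degree one, a result going back to
Kempe \cite{Kempe}. Write $I_w$ for the kernel of $\Sym R_w^{(1)}\to R_w$. We
give a new proof of the following theorem of Howard, Millson, Snowden and
Vakil, and of its sharper form, Theorem~\ref{main}.

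\begin{theorem}[{\cite[Theorem 1.1]{HMSV2}}]\label{informal}
The ideal $I_w$ is generated in degree two for every $w$ other than
$1^6=(1,1,1,1,1,1)$.
\end{theorem}

The excluded quotient is the Segre cubic threefold.

\subsection{The base ring}

In \cite{HMSV2}, Theorem~\ref{informal} is proved over $\Z[\frac1{12!}]$ and
Theorem~\ref{main} over $\Q$. The sequel \cite{integral} extends the latter to
$\Z[\frac1{12!}]$ and suggests that $\Z[\frac16]$ may be enough. We prove both
theorems over $\Z[\frac16]$. The prime $3$ has to be inverted when $n=8$
\cite{eight}. Over $\Q$ the proof ends with \S\ref{s:weights}; only one step
needs more care in positive characteristic, and it is handled in
\S\ref{s:charp}.

\subsection{Graphs and invariants}

Let $p_i=(x_i,y_i)$ be coordinates for the $i$th point and put
$[ij]=x_iy_j-x_jy_i$. For a directed graph $\Gamma$ on $\{1,\dots,n\}$, with
multiple edges allowed but no loops, let $X_\Gamma$ be the product of $[ij]$
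over its edges $i\to j$. Reversing an edge changes the sign of $X_\Gamma$, and
any two edges can be rewritten by the \emph{Pl\"ucker relation}
\begin{equation}\label{plucker}
[ab][ce]=[ae][cb]+[ac][be].
\end{equation}
Let $S_u$ be the span of the $X_\Gamma$ with valence vector $u$. Then
$R^{(d)}_w=S_{dw}$. A \emph{matching} of a set is a graph on it with all
valences equal to one. The union of graphs is written as a product.

\subsection{The main theorem}

Let $n$ be even. Take disjoint four-element subsets $T$ and $U$ of
$\{1,\dots,n\}$, matchings $\alpha,\beta$ of $T$, matchings $\gamma,\delta$ of
$U$, and a matching $\mu$ of the remaining points. Assume $\alpha\ne\beta$ and
$\gamma\ne\delta$ as undirected graphs. Then
\begin{equation}\label{simplest}
X_{\alpha\gamma\mu}\cdot X_{\beta\delta\mu}
-X_{\alpha\delta\mu}\cdot X_{\beta\gamma\mu}\ \in\ \Sym^2R^{(1)}_{1^n}
\end{equation}
belongs to $I_{1^n}$, since both terms use the same edges. Following
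\cite{HMSV2}, we call it a \emph{simplest binomial relation}.

\begin{theorem}[{\cite[Theorem 1.2]{HMSV2}}]\label{main}
Let $n\ne6$ be even. The relations \eqref{simplest} generate $I_{1^n}$, and
$\mathfrak S_n$ permutes them transitively up to sign.
\end{theorem}

Transitivity holds because $\mathfrak S_4$ induces every permutation of the
three undirected matchings of four points. The content of the theorem is the
first assertion.

\subsection{Outline of proof}

The only earlier proof we know is that of \cite{HMSV2}. It uses a toric
degeneration to reduce to cubic relations, and then inducts on $n$ from the
cases $n=8,10,12$. These cases require representations of symmetric groups, a
computer calculation and a separate paper on eight points. None of this is
used below.

Put $R=R_{1^n}$ and $V=R^{(1)}$. We work with the spaces of \emph{syzygies}
\[
K^{(d)}=\ker\big(R^{(d)}\otimes V\to R^{(d+1)}\big).
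\]
A syzygy is a function of two configurations of $n$ points which vanishes when
they are projectively equivalent. In \S\ref{s:det} we show, by looking at
leading monomials, that it is a combination of determinants $D_T$, one for
each set $T$ of four points. The coefficient of $D_T$ is a sum of graphs. If a
matching can be factored out of these graphs, the syzygy comes from lower
degree. By \S\ref{s:factor} this is always possible for $d\ge3$. For $d=2$ it
is not, but in \S\ref{s:cubic} the obstruction is removed by the five-term
identity among the $D_T$. For $d=1$ the determinants give binomials directly
(\S\ref{s:quad}). General weights are treated in \S\ref{s:weights}.

Several ideas are borrowed, although we prove what we use. The graphical
language, the bipartite argument of Lemma~\ref{factor} and the reduction to
unit weights are from \cite{HMSV1}. For $d=2$ our generating syzygies are the
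``square rotation relations'' of \cite[\S7]{HMSV2}, where they play an
auxiliary role, and where the parity observation \eqref{even} also appears.
The passage from general binomials on four points to simplest ones, and the
use of $\SO(4)$, follow \cite[\S\S6, 9]{HMSV2}. The link between $D_T$ and
cross-ratios is classical; see \cite{CAET} for a recent account.
Lemma~\ref{lead} is an analogue of the known Gr\"obner basis property of
maximal minors of matrices of linear forms; see \cite{CDG}. What is new here
is the use of Theorem~\ref{det} to control all relations, with its proof, and
the five-term argument of \S\ref{s:cubic}.

\subsection{Conventions and classical facts}

The non-crossing graphs give a basis of $S_u$ over $\Z$ and over every field
\cite[Propositions 2.5, 2.6]{HMSV1}. Thus $\Sym^dR_w^{(1)}\to R_w^{(d)}$ is a
surjection of finitely generated free modules, and its kernel commutes with
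base change. It is therefore enough to prove the theorems over an
algebraically closed field $k$ in which $6\ne0$, which we fix. For the
statements over $\Q$, take $k=\overline\Q$.

Before \S\ref{s:charp} we quote only three further facts. For the first two
see \cite[Chapter II]{Weyl}, or \cite{DP} in positive characteristic.
\begin{itemize}
\item[(F1)] The $\SL(2)$-invariant polynomials of multidegree $u$ in
$p_1,\dots,p_n$ are exactly the elements of $S_u$.
\item[(F2)] The $\SO(4)$-invariant polynomials in any number of vectors of
$k^4$ are generated by inner products and $4\times4$ determinants.
\item[(F3)] (K\"onig) A $d$-regular bipartite multigraph is an edge-disjoint
union of $d$ matchings of its vertex set.
\end{itemize}
Unless stated otherwise, $n$ is even, $L=\{1,\dots,n\}$ and $I=I_{1^n}$. For
any set $M$ of points, $V_M$ is the span of the matchings of $M$, so $V=V_L$.
We write $H+j$ and $H-r$ for the result of adding an element to a set, or
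removing one.

\section{Factoring out a matching}\label{s:factor}

This section contains two preliminary lemmas. For $T\subset L$ and $d\ge1$,
let $S^{(d)}_T$ be the span of the graphs on $L$ with valence $d-1$ on $T$ and
$d$ elsewhere. In particular $S^{(d)}_\emptyset=R^{(d)}$ and
$S^{(1)}_T=V_{L\setminus T}$.

\begin{lemma}\label{factor}
If $|T|=2t$ and $d>\max(t,1)$, then $S^{(d)}_T=V\cdot S^{(d-1)}_T$.
\end{lemma}

\begin{proof}
Split $L$ into two halves of equal size, each containing $t$ points of $T$. A
graph with the given valences has equally many edges inside the two halves.
Applying \eqref{plucker} to one edge inside each half replaces them by edges
between the halves. So $S^{(d)}_T$ is spanned by graphs $\Gamma$ that are
bipartite for this splitting. Add $t$ new edges to $\Gamma$, pairing the
points of $T$ across the halves. By (F3) the result is a union of $d$
matchings. Since $d>t$, one of them has no new edge, and it is a factor of
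$\Gamma$.
\end{proof}

The proof works over $\Z$, and the case $t=0$ is Kempe's theorem.

Multiplication on the first tensor factor makes $K=\bigoplus_dK^{(d)}$ an
$R$-module.

\begin{lemma}\label{reduce}
If $K^{(d)}=V\cdot K^{(d-1)}$ for all $d\ge2$, then $I$ is generated by
$I^{(2)}$.
\end{lemma}

\begin{proof}
Let $f\in I^{(d+1)}$ with $d\ge2$, and lift it to
$\tilde f\in\Sym^dV\otimes V$. The image of $\tilde f$ in $R^{(d)}\otimes V$
lies in $K^{(d)}=R^{(d-1)}K^{(1)}$. Hence
$\tilde f\in\Sym^{d-1}V\cdot K^{(1)}+I^{(d)}\otimes V$. Multiplying out gives
$f\in\Sym^{d-1}V\cdot I^{(2)}+I^{(d)}\cdot V$, and we conclude by induction.
\end{proof}

\section{The syzygies are generated by determinants}\label{s:det}

Take a second set of variables $p'_i=(x'_i,y'_i)$, with brackets $[ij]'$ and
graph invariants $X'_\Gamma$. The group $G=\SL(2)\times\SL(2)$ acts on the two
sets separately. We view $X_\Gamma\otimes X_\Delta\in R^{(d)}\otimes V$ as the
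$G$-invariant polynomial $X_\Gamma X'_\Delta$. Then $K^{(d)}$ consists of the
$F(p,p')\in R^{(d)}\otimes V$ with $F(p,p)=0$.

Let $W$ be the space of bilinear forms in $(x,y)$ and $(x',y')$, with basis
\[
m_1=xx',\qquad m_2=xy',\qquad m_3=yx',\qquad m_4=yy'.
\]
For $\phi\in W$ write $\phi(i)=\phi(p_i,p_i')$. For a four-element set
$T\subset L$, let $D_T$ be the minor on the columns $T$ of the $4\times n$
matrix $(m_s(i))$. Laplace expansion along the first two rows, together with
\eqref{plucker}, gives
\begin{equation}\label{D}
D_{\{1,2,3,4\}}=[13][24]\,[12]'[34]'-[12][34]\,[13]'[24]'.
\end{equation}
So $D_T$ is $G$-invariant and vanishes for $p'=p$. The goal of \S\ref{s:det}
is to prove:

\begin{theorem}\label{det}
For every $d\ge1$ we have
$K^{(d)}=\sum_{|T|=4}D_T\cdot\big(S^{(d)}_T\otimes V_{L\setminus T}\big)$.
\end{theorem}

\subsection{Vanishing on a bilinear form}

Let $E$ be the space of polynomials of bidegree $(d,1)$ in $(x,y)$ and
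$(x',y')$. Then $E^{\otimes n}$ is the space of polynomials of bidegree
$(d,1)$ in each pair $(p_i,p_i')$. For $0\ne\phi\in W$, let $E_\phi$ be the
quotient of $E$ by the multiples of $\phi$. We say that $F\in E^{\otimes n}$
\emph{vanishes on $\phi$} if its image in $E_\phi^{\otimes n}$ is zero, that
is, if $F$ lies in the ideal $(\phi(1),\dots,\phi(n))$. We say that $F$
vanishes on a subspace of $W$ if it vanishes on every nonzero element of it.

The dimension of $E_\phi$ is $2(d+1)-d=d+2$ for all $\phi\ne0$. Hence the
spaces $E_\phi^{\otimes n}$ form a vector bundle on $W\setminus\{0\}$, of
which $F$ gives a section. In particular, \emph{vanishing on $\phi$ is a
closed condition on $\phi$.}

\begin{lemma}\label{vanish}
The elements of $K^{(d)}$, and the multiples of $D_T$ in $E^{\otimes n}$,
vanish on $W$.
\end{lemma}

\begin{proof}
A nondegenerate $\phi$ is a scalar multiple of $\det(gp,p')$ for some
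$g\in\SL(2)$. The substitution $p'=gp$ maps $E_\phi$ onto the binary forms of
degree $d+1$, and so is an isomorphism by dimension. It sends $F\in K^{(d)}$
to $F(p,gp)=F(p,p)=0$. Nondegenerate forms are dense, so $F$ vanishes on $W$.
For $D_T$, use row operations to make $(\phi(i))_{i\in T}$ a row of the
determinant.
\end{proof}

\subsection{Leading monomials}

Order monomials lexicographically, with
$x_1>y_1>x_1'>y_1'>x_2>y_2>\cdots$. Then $m_1>m_2>m_3>m_4$ at each point. If
$T=\{i_1<i_2<i_3<i_4\}$, the leading monomial of $D_T$ is
$m_1(i_1)m_2(i_2)m_3(i_3)m_4(i_4)$. Let $W_s$ be the span of $m_s,\dots,m_4$,
with $W_5=0$. In the next lemma $n\ge0$ need not be even.

\begin{lemma}\label{lead}
If $0\ne F\in E^{\otimes n}$ vanishes on $W_s$, then its leading monomial is
divisible by $m_s(i_s)\cdots m_4(i_4)$ for some $i_s<\dots<i_4$.
\end{lemma}

\begin{proof}
We induct on $n$. There is nothing to prove for $s=5$. Let $s\le4$; then
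$n\ge1$, since a nonzero constant vanishes on no $\phi$. Write
\[
F=\nu\otimes F_1+\sum_{\lambda<\nu}\lambda\otimes F_\lambda
\ \in\ E\otimes E^{\otimes(n-1)},\qquad F_1\ne0,
\]
where $\nu$ and the $\lambda$ are monomials. The leading monomial of $F$ is
$\nu$ times that of $F_1$.

We claim that if $s\le t\le4$ and $m_t\nmid\nu$, then $F_1$ vanishes on $W_t$.
Let $\phi$ have leading monomial $m_t$. No multiple of $\phi$ has leading
monomial $\nu$, so in $E_\phi$ the monomial $\nu$ is not a combination of
smaller ones. Choose a linear functional on $E_\phi$ which is $1$ on $\nu$ and
$0$ on the smaller monomials. Applying it to the first factor of $F$ shows
that $F_1$ vanishes on $\phi$. Such $\phi$ are dense in $W_t$, which proves
the claim.

If $m_s\nmid\nu$, then $F_1$ vanishes on $W_s$ and we apply the inductive
hypothesis. Suppose that $m_s\mid\nu$. Since $\nu$ is linear in $(x',y')$, it
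is not divisible by two consecutive terms of the list $xx',xy',yx',yy'$. So
$F_1$ vanishes on $W_{s+1}$ (trivially if $s=4$). Take $i_s=1$, and obtain the
other indices from the inductive hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{det}]
The inclusion $\supset$ follows from \eqref{D}. By Lemma~\ref{lead} with
$s=1$, the leading term of a nonzero element of $E^{\otimes n}$ vanishing on
$W$ can be cancelled by a multiple of some $D_T$. The difference still
vanishes on $W$, by Lemma~\ref{vanish}. Repeating this, we write any
$F\in K^{(d)}$ as
\begin{equation}\label{expr}
F=\sum_TD_TF_T
\end{equation}
with polynomials $F_T$. The $F_T$ may be chosen $G$-invariant. In
characteristic $0$ this follows by applying the Reynolds operator to
\eqref{expr}, since $F$ and the $D_T$ are invariant. In positive
characteristic it is Lemma~\ref{charp}. Taking multihomogeneous components and
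using (F1), we get $F_T\in S_T^{(d)}\otimes V_{L\setminus T}$.
\end{proof}

\section{The ideal is generated in degree two}\label{s:cubic}

In view of Lemma~\ref{reduce}, the following result shows that $I$ is
generated by $I^{(2)}$ when $n\ne6$.

\begin{theorem}\label{syz}
If $n\ne6$, then $K^{(d)}=V\cdot K^{(d-1)}$ for all $d\ge2$.
\end{theorem}

By Theorem~\ref{det}, this holds whenever $S^{(d)}_T=V\cdot S^{(d-1)}_T$ for
all four-element sets $T$. For $d\ge3$ that is Lemma~\ref{factor}, and for
$d=2$ and $n\le4$ it is trivial. So we assume $n\ge8$, and must show that
\[
N=K^{(2)}/(V\cdot K^{(1)})
\]
is zero. Put $C_T=S^{(2)}_T/(V\cdot S^{(1)}_T)$. For $\xi\in C_T$ and a
matching $\Delta$ of $L\setminus T$, the product $D_T\,\xi\,X'_\Delta$ is a
well-defined element of $N$. By Theorem~\ref{det} these elements span $N$.

\subsection{Zigzags}

A graph with valence one on $T$ and two elsewhere consists of two paths, whose
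ends are the four points of $T$, and some cycles. (A double edge counts as a
cycle.) We first observe:
\begin{equation}\label{even}
\text{if a path of $\Gamma$ has an even number of vertices, then
$X_\Gamma=0$ in $C_T$.}
\end{equation}
Indeed, that path contains a matching of its own vertices, and
Lemma~\ref{factor} with $t=1$ and $d=2$ factors a matching out of the graph on
the other vertices.

A \emph{zigzag} with ends $T$ and \emph{heads} $H\subset L\setminus T$ is such
a graph with no cycles, in which every edge is directed from $L\setminus H$ to
$H$. Each path has one more vertex outside $H$ than in $H$, so $|H|=n/2-1$.
Conversely, as soon as $n\ge6$, every subset of $L\setminus T$ of this size is
the set of heads of a zigzag, whose paths can be taken to have $n-3$ and $3$
vertices.

\begin{lemma}\label{zigzag}
The zigzags span $C_T$. Two zigzags with the same heads $H$ have the same
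class in $C_T$, which we denote by $\cl H$.
\end{lemma}

\begin{proof}
Applying \eqref{plucker} to an edge of a cycle and an edge of a path gives two
graphs with one cycle fewer. So $C_T$ is spanned by graphs without cycles. By
\eqref{even} we need only those in which both paths have an odd number of
vertices. Up to the directions of the edges, these are the zigzags.

Now apply \eqref{plucker} to edges $a\to b$ and $c\to e$ on different paths of
a zigzag. The term containing $[ae][cb]$ is a zigzag with the same heads. In
the term containing $[ac][be]$, the edge $ac$ joins two pieces which each
begin and end outside $H$. Each piece has an odd number of vertices, so this
term is zero by \eqref{even}. Thus the \emph{exchange} of $a\to b$, $c\to e$
for $a\to e$, $c\to b$ preserves the class.

It remains to connect all zigzags with heads $H$ by exchanges. Let $\sigma$ be
a proper initial segment of one of the paths, with last vertex $u$, and let
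$\epsilon$ be the next edge. Let $v\notin\sigma$ be a vertex such that exactly
one of $u,v$ lies in $H$. If $v$ is on the other path, exchanging $\epsilon$
with an edge at $v$ makes $v$ the successor of $u$. If $v$ is on the same
path, exchanging $\epsilon$ with any edge of the other path brings us to the
previous case. Neither step disturbs $\sigma$. Now fix a zigzag with heads $H$
whose paths have $n-3$ and $3$ vertices. Starting from any zigzag with heads
$H$, we can build its long path one vertex at a time. The short path is then
forced.
\end{proof}

\subsection{The five-term relation}

Fix a five-element set $Q\subset L$, a point $g\notin Q$, and a matching
$\Delta$ of $L\setminus(Q+g)$. Let $\varepsilon_i=\pm1$ alternate as $i$ runs
through $Q$ in increasing order. For any $r\in L$,
\begin{equation}\label{cramer}
\sum_{i\in Q}\varepsilon_i\,D_{Q-i}\,[ir]\,[ig]'=0.
\end{equation}
This is the expansion of a $5\times5$ determinant whose last row
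$([ir][ig]')_{i\in Q}$ is a combination of the four rows $(m_s(i))_{i\in Q}$.
For $i\in Q$ define
\[
\theta_i\colon C_{Q-i}\to N,\qquad
\theta_i(\xi)=\varepsilon_i\,D_{Q-i}\,\xi\,[ig]'X'_\Delta .
\]

\begin{lemma}\label{five}
Let $H\subset L\setminus Q$ have $n/2-1$ elements. For all $j\in Q$ and
$r\in H$,
\begin{equation}\label{key}
\theta_j\cl{H-r+j}+\sum_{i\in Q}\theta_i\cl H=0.
\end{equation}
\end{lemma}

Such a set $H$ exists exactly when $n\ge8$. This is where six points are
excluded.

\begin{proof}
Choose a zigzag $\Gamma$ on the $n-2$ points of $L\setminus\{j,r\}$, with ends
$Q-j$ and heads $H-r$. Multiplying \eqref{cramer} by $[jr]X_\Gamma X'_\Delta$
gives
\[
\sum_{i\in Q}\theta_i\big([ir][jr]X_\Gamma\big)=0.
\]
For $i\ne j$, the two new edges prolong the path ending at $i$ through $r$ to
$j$. This is a zigzag with heads $H$, so the term is $\theta_i\cl H$. For
$i=j$, choose an edge $a\to b$ of $\Gamma$. By \eqref{plucker},
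\[
[jr]^2[ab]=[ar][jr][jb]+[aj][rj][rb].
\]
Hence $[jr]^2X_\Gamma$ is the sum of a zigzag with heads $H$ and a zigzag with
heads $H-r+j$.
\end{proof}

\subsection{Proof of Theorem~\ref{syz}}

By Lemma~\ref{zigzag}, $N$ is spanned by the elements
\begin{equation}\label{gen}
D_T\,\cl H\,X'_\Phi,\qquad\text{$\Phi$ a matching of $L\setminus T$}.
\end{equation}
For any $j\notin T$, we may take $Q=T+j$ and write
$X'_\Phi=\pm[jg]'X'_\Delta$. Then \eqref{gen} equals $\pm\theta_j\cl H$, with
a sign that does not depend on $H$.

\emph{Step 1: the element \eqref{gen} is independent of $H$.} It suffices to
compare sets $H_1,H_2\subset L\setminus T$ which differ in one element. Choose
$j\in H_1\cap H_2$ and put $H=(H_1\cup H_2)-j$. Both $H_1$ and $H_2$ have the
form $H-r+j$ with $r\in H$. The sum over $i$ in \eqref{key} does not involve
$r$, so $\theta_j\cl{H_1}=\theta_j\cl{H_2}$.

\emph{Step 2: it is zero.} By Step 1, each $\theta_i$ takes a single value
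$z_i$ on all classes of zigzags. With $z=\sum_{i\in Q}z_i$, equation
\eqref{key} becomes $z_j+z=0$ for every $j\in Q$. Adding these five equations
gives $6z=0$. Hence $z=0$ and every $z_j=0$. Therefore $N=0$. \qed

\section{The quadratic relations are spanned by simplest binomials}
\label{s:quad}

The next result completes the proof of Theorem~\ref{main}.

\begin{theorem}
The relations \eqref{simplest} span $I^{(2)}$.
\end{theorem}

\begin{proof}
The space $I^{(2)}$ is the image of $K^{(1)}$ under $V\otimes V\to\Sym^2V$. By
Theorem~\ref{det}, $K^{(1)}$ is spanned by products $D_TF$ with
$F\in V_{L\setminus T}\otimes V_{L\setminus T}$. Such an $F$ is a
$G$-invariant multilinear function of the vectors
$p_i\otimes p_i'\in k^2\otimes k^2$, for $i\notin T$. The image of $G$ on this
space is the group $\SO(4)$ of the inner product
$(p_i\otimes p_i',\,p_j\otimes p_j')=[ij][ij]'$. A product of two determinants
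is a polynomial in inner products, by Gram's formula. So by (F2), $F$ is a
combination of terms
\[
X_\mu X'_\mu\qquad\text{and}\qquad D_UX_\mu X'_\mu,
\]
where $\mu$ is a matching of $L\setminus T$ in the first case, and of
$L\setminus(T\sqcup U)$ in the second.

By \eqref{D} we can write $D_T=X_\alpha X'_\beta-X_\beta X'_\alpha$ and
$D_U=X_\gamma X'_\delta-X_\delta X'_\gamma$. The tensor $D_TX_\mu X'_\mu$ is
antisymmetric and maps to zero in $\Sym^2V$. The tensor $D_TD_UX_\mu X'_\mu$
maps to twice the relation \eqref{simplest}.
\end{proof}

\section{Arbitrary weights}\label{s:weights}

We now deduce Theorem~\ref{informal}. To \emph{merge} two points $i$ and $j$
is to set $p_j=p_i$ and add their weights. For each valence vector $u$ this
maps $S_u$ onto the corresponding space for the merged points, because the
edges at the merged vertex can be shared out between $i$ and $j$. Every $w$ is
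obtained from $1^{|w|}$ by merging, so $R_w$ is generated in degree one.

\begin{lemma}\label{merge}
If $w$ is obtained from $v$ by merging $i$ and $j$, then $I_w$ is the image of
$I_v$ under the surjection $\Sym R^{(1)}_v\to\Sym R_w^{(1)}$.
\end{lemma}

\begin{proof}
It is enough to show that the kernel of $R_v\to R_w$ is generated in degree
one. An element of degree $d$ in the kernel vanishes whenever $p_i$ and $p_j$
are proportional, so it is divisible by $[ij]$. By (F1) the kernel in degree
$d$ is therefore $[ij]\,S_{dv-e_i-e_j}$, where $e_i$ and $e_j$ are unit
vectors. Apply Lemma~\ref{factor} on $|v|$ points, with $T$ consisting of one
point over $i$ and one over $j$, and merge down to $v$. This gives
$S_{dv-e_i-e_j}=S_v\cdot S_{(d-1)v-e_i-e_j}$ for $d\ge2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{informal}]
If $|w|\ne6$, then by Theorem~\ref{main} and Lemma~\ref{merge} the images of
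the simplest binomial relations generate $I_w$. If $|w|=6$ and $w\ne1^6$, then
up to order $w$ is $v=(2,1,1,1,1)$ or is obtained from it by merging. It
remains to check that $I_v=0$. Substitute $p_1=(1,0)$ and $p_i=(z_i,1)$ for
$i\ge2$. This is injective on $R_v^{(1)}$, since a general configuration can
be brought to this form by $\SL(2)$ and rescaling. It sends $R_v^{(1)}$ to
linear forms in the $z_i$, since a graph of valence $v$ has exactly one edge
not meeting the vertex $1$. So a basis of $R_v^{(1)}$ is algebraically
independent.
\end{proof}

\section{Invariant coefficients in positive characteristic}\label{s:charp}

Let $k$ have characteristic at least $5$. We supply the replacement for the
Reynolds operator promised after \eqref{expr}. Let $A$ be the polynomial ring
in all the $p_i$ and $p_i'$, and let $J\subset A$ be the ideal generated by
the $D_T$. We may assume $n\ge4$.

\begin{lemma}\label{charp}
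We have $J^G=\sum_TD_TA^G$.
\end{lemma}

We use two standard results. First, if the maximal minors of a $4\times n$
matrix over a polynomial ring generate an ideal of codimension $n-3$, the
largest possible value, then the Eagon--Northcott complex resolves it
\cite[Theorem A2.10]{Eisenbud}. Second, a tensor product of symmetric powers
of the two standard representations of $G$ has a good filtration, and hence no
higher rational cohomology \cite[II.4.21, II.4.13]{Jantzen}. In particular
\begin{equation}\label{acyclic}
H^i(G,A\otimes W^{\otimes m})=0\qquad(i\ge1,\ m\ge0).
\end{equation}

\begin{proof}
At a zero of $J$ there is a nonzero $\phi\in W$ with $\phi(i)=0$ for all $i$.
Each $\phi$ gives a locus of dimension $3n$ in $k^{4n}$, and $\phi$ moves in
$\PP^3$. So $J$ has codimension at least $n-3$. Let $B_j=(\Sym^jW^*)^*$. As
$\bigwedge^4W$ is trivial, the Eagon--Northcott complex is a $G$-equivariant
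resolution
\[
0\to P_{n-4}\to\dots\to P_0\to J\to0,\qquad
P_j=A\otimes B_j\otimes\textstyle\bigwedge^{j+4}k^n,
\]
where $G$ acts trivially on $k^n$ and $P_0\to J$ is given by the $D_T$. We
want $P_0^G\to J^G$ to be onto. By dimension shifting, it suffices to show
that $H^j(G,P_j)=0$ for $j\ge1$.

We prove by induction on $j$ that $H^i(G,A\otimes W^{\otimes m}\otimes B_j)=0$
for all $m\ge0$ and $i\ge\max(j,1)$. The case $j=0$ is \eqref{acyclic}. For
$j\ge1$, the dual of the Koszul complex is an exact sequence
\[
0\to B_j\to B_{j-1}\otimes W\to B_{j-2}\otimes\textstyle\bigwedge^2W
\to\dots\to\bigwedge^jW\to0 .
\]
So it is enough that
$H^{i-t+1}(G,A\otimes W^{\otimes m}\otimes B_{j-t}\otimes\bigwedge^tW)=0$ for
$1\le t\le j$. The module $\bigwedge^tW$ is zero for $t>4$, and is a direct
summand of $W^{\otimes t}$ for $t\le4$, because $4!\ne0$ in $k$. Since
$i-t+1\ge\max(j-t,1)$, the inductive hypothesis applies.
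\end{proof}

\end{document}
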